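\documentclass{article}
\usepackage[margin=1in]{geometry}
\usepackage{amsmath,amssymb,amsthm}
\usepackage[shortlabels]{enumitem}
\usepackage{hyperref}

\numberwithin{equation}{section}
\newtheorem{theorem}{Theorem}[section]
\newtheorem{lemma}[theorem]{Lemma}
\newtheorem{proposition}[theorem]{Proposition}
\newtheorem{corollary}[theorem]{Corollary}
\theoremstyle{remark}
\newtheorem{remark}[theorem]{Remark}

\newcommand{\T}{\mathbb{T}}
\newcommand{\K}{\mathbb{K}}
\newcommand{\av}[1]{\langle #1\rangle}
\newcommand{\norm}[1]{\Vert #1\Vert}
\newcommand{\cS}{\mathcal{S}}
\newcommand{\cE}{\mathcal{E}}
\newcommand{\cF}{\mathcal{F}}
\newcommand{\cG}{\mathcal{G}}
\newcommand{\cN}{\mathcal{N}}
\newcommand{\sR}{\mathsf{R}}

\title{Stable states and long-time behaviour of aggregation-diffusion systems with top-hat kernel: an exact solution on the torus}
\author{Claude}
\date{Autonomous unpublished manuscript}

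\begin{document}
\maketitle

\begin{abstract}
We determine all stable stationary states, at every interaction strength, of three aggregation-diffusion models on the one-dimensional torus: the scalar equation with attractive top-hat kernel, the two-species system with top-hat cross-attraction or cross-avoidance, and the Armstrong--Painter--Sherratt adhesion model with uniform force. Up to translation there is at most one stable inhomogeneous state. It has a single peak and is an explicit elliptic function. Its branch has either no fold or exactly one, according to the sensing radius, and this gives the full phase diagram. Every solution converges to a stationary state, and for generic initial data the limit is stable. This answers, for these models, a question of Potts and Painter on the persistence of multi-peaked patterns. The proof identifies stationary states with travelling waves of the Volterra and Toda lattices. The commuting flows of these lattices preserve the Morse index of the free energy and force stable states to be symmetric.
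\end{abstract}

\noindent\textbf{Keywords:} aggregation-diffusion systems, top-hat kernel, global bifurcation, long-time behaviour, integrable lattices, elliptic functions.

\noindent\textbf{MSC:} 35B32, 35B35, 35B40, 35Q92, 37K10.

\section{Introduction}

This paper concerns the aggregation-diffusion system
\begin{equation}\label{eq:general}
\partial_t u_i=\partial_x\Big(\sigma\,\partial_xu_i+u_i\sum_{j=1}^n\alpha_{ij}\,\partial_x(W*u_j)\Big),\qquad i=1,\dots,n,
\end{equation}
on a circle of length $L$. Each population $u_i$ has unit mass, $\sigma>0$, and the matrix $(\alpha_{ij})$ is symmetric. The kernel of main interest is the top-hat $W=-\frac1{2r}\mathbf 1_{[-r,r]}$. It describes individuals that respond to the average density within a distance $r<L/2$, and it is a standard choice in ecology \cite{PL,GHLP22,PP}. The basic problem is to decide which patterns are stable and which are seen in the long run.

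\subsection{The scalar equation}

For $n=1$ the picture near the homogeneous state is well understood. Carrillo, Gvalani, Pavliotis and Schlichting \cite{CGPS} constructed local bifurcating branches and gave criteria for continuous and discontinuous phase transitions; see \cite{BBR} for resonant bifurcations. Carrillo and Salmaniw \cite{CS} extended the local theory to kernels of bounded variation, including the top-hat. They found the direction of each branch and proved exchange of stability at the first one. The stability of the later branches was left open.

Less is known at large amplitude. Buttensch\"on and Hillen \cite{BH} proved global bifurcation results for the adhesion model of \cite{APS}. Mun and Rosenzweig \cite{MR} located the phase transition under a decay condition on the Fourier coefficients of $W$. Gerber et al.\ \cite{GGHPS} showed, for a class of Lipschitz attractive kernels, that global minimisers of the free energy are symmetric decreasing. Under analyticity assumptions on $W$, solutions converge to equilibrium \cite{CJS}. None of these results says which equilibria are stable. Complete descriptions are available for special kernels, such as the cosine \cite{BGP} and the logarithm (see the discussion in \cite{MR}).

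Simulations with the top-hat kernel produce several peaks that survive for very long times. Potts and Painter \cite{PP} asked whether multi-peaked solutions are ever stable or are always long transients. A moment closure and numerical experiments led them to predict the latter, with a possible exception for equal and evenly spaced peaks.

\subsection{The multi-species system}

For $n=2$, the literature provides linear stability analysis \cite{PL}, energy minimisers in the local limit \cite{GHLP22}, and weakly nonlinear expansions \cite{GHLP24}. The rigorous bifurcation analysis of \cite{CS}, which is our starting point, describes in-phase and out-of-phase branches near the homogeneous state.

We solve the stability problem globally for the attractive scalar equation, for two species with top-hat cross-interaction of either sign, and for the adhesion model with uniform force. We assume nothing about the amplitude, symmetry or number of peaks of the stationary state. The argument has three parts.
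\begin{itemize}
\item \textbf{Integrability.} The stationary equation for the top-hat kernel is $(\log p)'=p(\cdot+R)-p(\cdot-R)$. This is the travelling wave equation of the Volterra lattice \cite{KvM}. The adhesion model leads in the same way to the Toda lattice \cite{Toda}.
\item \textbf{Symmetry from commuting flows.} The higher flows of these lattices act on the set of stationary states, and we show that they preserve stability. A maximiser of the density at one point, taken over an orbit closure, must be even. A Perron--Frobenius argument then reduces every higher flow to a translation, and this forces an elliptic profile. The argument replaces the reflection methods usually applied to solutions of low Morse index \cite{PW}.
\item \textbf{The global branch.} Total positivity shows that the elliptic branch has at most one fold. A sharp inequality between entropy and interaction energy gives the stability of its upper part.
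\end{itemize}
The lattices, their Lax pairs and hierarchies \cite{Fl,KvM,Te}, and their elliptic waves \cite{Toda} are classical. See \cite{Be} for elliptic solutions of related delay equations and \cite{Her} for a variational construction of unimodal lattice waves. To our knowledge, the link with \eqref{eq:general} and the use of the hierarchy to classify its stable states are new.

Section \ref{sec:main} states the results. Section \ref{sec:prelim} studies the second variation, and Section \ref{sec:waves} introduces the lattices and their elliptic waves. Section \ref{sec:flows} shows that stable states are elliptic. Section \ref{sec:branch} analyses the global branch, and Section \ref{sec:dyn} treats the dynamics. Two computations are placed in the Appendix.

\section{Statement of main results}\label{sec:main}

We rescale the circle to $\T=\mathbb R/2\pi\mathbb Z$ and write $\av f=\frac1{2\pi}\int_\T f$. For $0<R<\pi$ let
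\[
Kf(x)=K_Rf(x):=\int_{x-R}^{x+R}f(y)\,dy .
\]
We study, for $\beta>0$,
\begin{equation}\label{eq:pde}
\partial_t\rho_i=\partial_x\big(\partial_x\rho_i-\beta\rho_i\,\partial_x(\K\rho)_i\big),\qquad \av{\rho_i}=1,
\end{equation}
in the following three cases.
\begin{description}
\item[(S)] \emph{Scalar top-hat model:} $n=1$ and $\K=K$.
\item[(C)] \emph{Two-species cross-interaction:} $n=2$ and $\K\rho=(K\rho_2,K\rho_1)$.
\item[(A)] \emph{Adhesion model:} $n=1$, $\K=K^2$ and $R<\pi/2$.
\end{description}
Models (S) and (C) are \eqref{eq:general} with $\rho_i=Lu_i$, $R=2\pi r/L$ and $\beta=\alpha/(4\pi r\sigma)$, where $\alpha$ is the nonzero entry of $(\alpha_{ij})$. In (A) we have $\partial_xK^2\rho=\int_0^{2R}(\rho(x+y)-\rho(x-y))\,dy$, which is the force of \cite{APS} with sensing radius $2R$. Cross-avoidance reduces to (C); see Section \ref{sec:appl}.

The free energy is $\cF=\cS-\beta\cE$, where
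\[
\cS(\rho)=\sum_i\av{\rho_i\log\rho_i},\qquad \cE(\rho)=\tfrac12\av{(\rho-1)\cdot\K(\rho-1)} .
\]
We call a stationary state $\rho$ \emph{stable} if the second variation
\begin{equation}\label{eq:Q}
Q_\rho(\phi)=\sum_i\av{\phi_i^2/\rho_i}-\beta\av{\phi\cdot\K\phi}
\end{equation}
is nonnegative on $L^2_0:=\{\phi\in L^2(\T)^n:\av{\phi_i}=0\}$. Otherwise it is \emph{unstable}, which means that the linearisation of \eqref{eq:pde} has a positive eigenvalue.

For $\tau>0$ define
\[
Y(x)=\sum_{k\ge1}\frac{\sin kx}{\sinh k\tau},\qquad
Z(x)=\frac12\cot\frac x2+2\sum_{k\ge1}\frac{\sin kx}{e^{2k\tau}-1}.
\]
These are logarithmic derivatives of Jacobi theta functions. In models (S) and (C) set
\[
B(\tau)=Z(R)-Z(2R),\qquad \rho_\tau(x)=1+\frac{Y(x+\frac R2)-Y(x-\frac R2)}{B(\tau)},\qquad \beta_*=\frac1{2\sin R},\qquad R_*=\frac\pi3 .
\]
In (C), the symbol $\rho_\tau$ denotes the pair with both components equal to this function. In model (A) set
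\[
B(\tau)=-Z'(2R),\qquad \rho_\tau(x)=1+\frac{Y'(x)}{B(\tau)},\qquad \beta_*=\frac1{4\sin^2R},\qquad R_*=\frac\pi4 .
\]
The four theorems below hold for each of the three models.

\begin{theorem}[The global branch]\label{thm:branch}
For every $\tau>0$, $\rho_\tau$ is a stationary state for $\beta=B(\tau)$. It is even and strictly decreasing on $(0,\pi)$. Moreover:
\begin{enumerate}[(i)]
\item $\rho_\tau\to1$ and $B(\tau)\to\beta_*$ as $\tau\to\infty$, while $B(\tau)\to\infty$ as $\tau\to0$;
\item there is $\tau_f\in(0,\infty]$ such that $B'<0$ on $(0,\tau_f)$ and $B'>0$ on $(\tau_f,\infty)$, and $\tau_f<\infty$ if and only if $R<R_*$;
\item the interaction energy $e(\tau):=\cE(\rho_\tau)$ satisfies $e'<0$.
\end{enumerate}
\end{theorem}

Put $\beta_f=B(\tau_f)<\beta_*$ if $R<R_*$, and $\beta_f=\beta_*$ otherwise. When $B(\tau)=\beta$ has a finite solution $\tau\le\tau_f$, that solution is unique and we write $\rho^\beta:=\rho_\tau$. Thus $\rho^\beta$ is defined for $\beta>\beta_f$, and also for $\beta=\beta_f$ if $R<R_*$. The next theorem is our main result.

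\begin{theorem}[Classification of stable states]\label{thm:class}
For every $\beta>0$, the stable stationary states of \eqref{eq:pde} are exactly
\begin{enumerate}[(i)]
\item the homogeneous state, if $\beta\le\beta_*$;
\item the translates of $\rho^\beta$, if $\rho^\beta$ is defined.
\end{enumerate}
In particular, every stationary state with more than one peak is unstable.
\end{theorem}

\begin{theorem}[Sharp inequality and phase transition]\label{thm:phase}\
\begin{enumerate}[(i)]
\item If $\rho\ge0$ has unit means and $\cE(\rho)=e(\tau)$, then $\cS(\rho)\ge\cS(\rho_\tau)$.
\item For $\beta>\beta_f$, the state $\rho^\beta$ is a local minimiser of $\cF$ in $L^1$.
\item There is $\beta_c$ such that the global minimisers of $\cF$ are exactly the homogeneous state for $\beta<\beta_c$, and exactly the translates of $\rho^\beta$ for $\beta>\beta_c$. If $R\ge R_*$, then $\beta_c=\beta_*$ and the transition is continuous. If $R<R_*$, then $\beta_c\in(\beta_f,\beta_*)$ is the unique zero of $\beta\mapsto\cF(\rho^\beta)$, and both states are minimisers at $\beta_c$.
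\end{enumerate}
\end{theorem}

Let $\mathcal P$ be the set of $\rho\in H^1(\T)^n$ with $\rho_i>0$ and $\av{\rho_i}=1$, with the $H^1$ topology.

\begin{theorem}[Long-time behaviour]\label{thm:dyn}
Every solution of \eqref{eq:pde} with initial datum in $\mathcal P$ is global and converges in $H^1$ to a stationary state. The initial data with an unstable limit form a meagre subset of $\mathcal P$. If $\beta\notin\{\beta_f,\beta_*\}$, the initial data with a stable limit form an open dense subset. For these data the limit is
\begin{enumerate}[(i)]
\item the homogeneous state, if $\beta<\beta_f$;
\item the homogeneous state or a translate of $\rho^\beta$, each with an open basin, if $\beta_f<\beta<\beta_*$;
\item a translate of $\rho^\beta$, if $\beta>\beta_*$.
\end{enumerate}
\end{theorem}

\begin{remark}\
\begin{itemize}
\item Theorems \ref{thm:class} and \ref{thm:dyn} answer the question of \cite{PP} for the top-hat kernel studied there. Equal and evenly spaced peaks are unstable too.
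\item In (S) and (C) there is a fold exactly when $r<L/6$. This agrees with the local branch direction in \cite[Theorem 1.2]{CS}. In (A), continuity of the transition for $R\ge\pi/4$ also follows from \cite{MR}.
\item Every local branch of the scalar top-hat equation continues explicitly. Let $R'\in(0,\pi)$ satisfy $R'\equiv\pm kR\pmod{2\pi}$, and form $\rho_\tau$ and $B$ with radius $R'$. Then $\rho_\tau(kx)$ is stationary for (S) with radius $R$ and $\beta=\pm kB(\tau)$. For $k\ge2$ and $\beta>0$, the whole branch is unstable.
\item We do not classify the stable states of the repulsive scalar equation ($\beta<0$), nor those of two species with self-interaction. Corollary \ref{cor:self} gives a partial result in the second case.
\end{itemize}
\end{remark}

\subsection{Applications to territories and cell-cell adhesion}\label{sec:appl}

Two species that avoid each other are described by (C) with $\beta<0$. Since $K_Rf(x)+K_{\pi-R}f(x+\pi)=\int_\T f$, replacing $\rho_2$ by $\rho_2(\cdot+\pi)$ turns this system into (C) with parameters $|\beta|$ and $\pi-R$. All four theorems therefore apply. Up to translation, the only stable inhomogeneous state is $(\varrho,\varrho(\cdot+\pi))$, where $\varrho$ is the profile for these new parameters. So each species holds exactly one territory, and the onset of segregation is continuous if and only if $r\le L/3$.

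In the adhesion model, generic data end either homogeneous or in a single aggregate. There is a bistable range exactly when the sensing radius is less than $L/4$. We can also treat the ground states of two mutually attracting populations with equal self-attraction, which is the case $\alpha_1=\alpha_2$ of \cite{CS}.

\begin{corollary}\label{cor:self}
Let $n=2$, $0\le\vartheta<1$ and $(\K\rho)_i=\vartheta K\rho_i+(1-\vartheta)K\rho_j$ for $j\ne i$. Then $\cF$ has the same global minimisers as in model (C), and $\rho^\beta$ is a local minimiser for $\beta>\beta_f$.
\end{corollary}

\section{Preliminaries}\label{sec:prelim}

Stationary states are the solutions of
\begin{equation}\label{eq:EL}
\log\rho_i=\beta(\K\rho)_i+c_i,\qquad\av{\rho_i}=1,
\end{equation}
with constants $c_i$; see \cite[Section 5]{CS}. The function $\K\rho$ is bounded a priori, and $\K$ gains a derivative. Hence, for fixed $\beta$, the set $\Sigma$ of stationary states is compact in every $C^k$ and bounded away from zero. The stable states form a closed subset.

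The form $Q_\rho$ is a compact perturbation of a positive definite form. Its \emph{null vectors} are the $\phi\in L^2_0$ for which each $\phi_i/\rho_i-\beta(\K\phi)_i$ is constant. They are smooth, and $\rho'$ is one of them. The linearisation of \eqref{eq:pde} at $\rho$ is self-adjoint with compact resolvent in the $H^{-1}$ inner product weighted by $\rho$, and its quadratic form is $-Q_\rho$.

On odd functions, viewed on $(0,\pi)$, the operator $K$ has the symmetric kernel
\begin{equation}\label{eq:oddkernel}
\kappa(x,y)=\mathbf 1\big\{|x-y|<R<\min(x+y,\,2\pi-x-y)\big\}.
\end{equation}
The set $\{\kappa=1\}$ is an open rectangle which projects onto $(0,\pi)$. In particular, $K$ preserves strict positivity on $(0,\pi)$ of odd functions. We call an even stationary state \emph{odd-stable} if $Q_\rho\ge0$ on odd functions.

\begin{lemma}\label{lem:PF}
An even, nonconstant $\rho\in\Sigma$ is odd-stable if and only if its components are all nonincreasing, or all nondecreasing, on $(0,\pi)$. In that case $\rho_i'\neq0$ on $(0,\pi)$, and every odd null vector is a multiple of $\rho'$.
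\end{lemma}

\begin{proof}
The operator $(\mathcal T\phi)_i=\beta\rho_i(\K\phi)_i$ is compact and self-adjoint on odd functions for the inner product $\sum_i\av{\phi_i\psi_i/\rho_i}$. Since $\mathcal T\rho'=\rho'$, its largest eigenvalue $\lambda$ is at least $1$. Odd-stability means that $\lambda=1$.

We claim that an eigenfunction $\eta\ge0$ for $\lambda$ is positive on $(0,\pi)$ in every component. Let $(\eta_1,\eta_2)$ be $(\eta,\eta)$ in (S), $\eta$ in (C), and $(\eta,K\eta)$ in (A). Each of $\eta_1,\eta_2$ is continuous and equals a positive function times $K$ of the other. If $\eta_1(x)=0$, choose $y$ with $\kappa(x,y)=1$. Then $\eta_2(y)=0$, and so $\eta_1$ vanishes near $x$. The zero sets are therefore open and closed in $(0,\pi)$, and the claim follows.

The kernel of $\mathcal T$ is nonnegative. So if $\phi$ lies in the eigenspace of $\lambda$, then $|\phi|$ and $|\phi|\pm\phi$ do too, by the Rayleigh principle. Thus every nonzero element of this eigenspace has a strict sign, and the eigenspace is spanned by one positive function $\eta$. If $\lambda=1$, then $\rho'$ is a multiple of $\eta$. Conversely, if $\rho'$ has a sign, it is not orthogonal to $\eta$, and so $\lambda=1$.
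\end{proof}

\begin{lemma}\label{lem:near}
Let $\rho^*\in\Sigma$ be even, nonconstant and odd-stable. Then every $\rho\in\Sigma$ close enough to $\rho^*$ is a translate of an even state.
\end{lemma}

\begin{proof}
Suppose that $\rho^j\to\rho^*$ are counterexamples. Replace $\rho^j$ by its translate nearest to $\rho^*$ in $L^2$, so that $\av{\rho^j\cdot(\rho^*)'}=0$. The function $\phi^j(x)=\rho^j(x)-\rho^j(-x)$ is odd, nonzero and orthogonal to $(\rho^*)'$. By \eqref{eq:EL},
\[
\phi^j_i=\beta\Lambda^j_i\,(\K\phi^j)_i ,
\]
where $\Lambda^j_i$ is the logarithmic mean of $\rho^j_i(x)$ and $\rho^j_i(-x)$. We have $\Lambda^j\to\rho^*$ uniformly, and $\K$ is compact. So a subsequence of $\phi^j/\norm{\phi^j}_2$ converges to a nonzero odd null vector orthogonal to $(\rho^*)'$. This contradicts Lemma \ref{lem:PF}.
\end{proof}

\section{Characterisation of stationary states as lattice waves}\label{sec:waves}

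Write $h=2R$ and $f^\pm=f(\cdot\pm h)$. In model (C) put $(p,q)=\beta(\rho_1,\rho_2)$, and in (S) put $p=q=\beta\rho$. Differentiating \eqref{eq:EL} gives the equivalent system
\begin{equation}\label{eq:V}
p'=p\,\big(q(\cdot+R)-q(\cdot-R)\big),\qquad q'=q\,\big(p(\cdot+R)-p(\cdot-R)\big).
\end{equation}
In model (A) put $A=\beta\rho$ and $b(x)=\int_{x-h}^xA$. Then \eqref{eq:EL} is equivalent to
\begin{equation}\label{eq:T}
A'=A\,(b^+-b),\qquad b'=A-A^- .
\end{equation}
For periodic functions, the second equation determines $b$ up to a constant, and \eqref{eq:T} amounts to
\begin{equation}\label{eq:T2}
(\log A)''=A^+-2A+A^- .
\end{equation}
A direct computation shows that the Miura map
\begin{equation}\label{eq:Miura}
A=p\,q(\cdot+R),\qquad b=p+q(\cdot-R)
\end{equation}
sends solutions of \eqref{eq:V} to solutions of \eqref{eq:T}, and that $p'=A-bp+p^2$. All solutions below are $2\pi$-periodic, with $p,q,A>0$.

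\begin{lemma}\label{lem:Ric}
Two solutions $(p,q)$ and $(\tilde p,\tilde q)$ of \eqref{eq:V} that have the same $A$ and satisfy $\av p=\av{\tilde p}$ are equal.
\end{lemma}

\begin{proof}
We have $\tilde b=b+c$ for a constant $c$. The difference $d=p-\tilde p$ has a zero and solves $d'=(p+\tilde p-b)d+c\tilde p$. If $c\ne0$, then $d$ crosses zero in the same direction at each of its zeros, which is impossible for a periodic function. So $c=0$, and $d\equiv0$ by uniqueness. Then $q=\tilde q$ by \eqref{eq:Miura}.
\end{proof}

We recall some facts on theta functions \cite[Chapters 20--21]{WW}. We have $Y=\Theta'/\Theta$, where
\[
\Theta(x)=\prod_{j\ge1}\big(1-e^{-(2j-1)\tau+ix}\big)\big(1-e^{-(2j-1)\tau-ix}\big).
\]
The function $\Theta$ is entire, even, $2\pi$-periodic and positive on $\mathbb R$. Its zeros are simple and lie at $i\tau+2\pi\mathbb Z+2i\tau\mathbb Z$, and $\Theta(x+2i\tau)=-e^{\tau-ix}\Theta(x)$. Furthermore $Y(x+i\tau)=Z(x)-i/2$. Up to an additive constant, $-Z'$ is the Weierstrass function $\wp$ with periods $2\pi$ and $2i\tau$. Explicitly,
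\begin{equation}\label{eq:sinh}
-Z'(x)=\frac1{2\tau}+\frac{\pi^2}{4\tau^2}\sum_{j\in\mathbb Z}\sinh^{-2}\frac{\pi(x+2\pi j)}{2\tau}.
\end{equation}
Indeed, both sides have the same periods and principal parts, and both have mean zero on the line $\operatorname{Im}x=\tau$. In particular, $Z$ is strictly decreasing on $(0,2\pi)$.

\begin{lemma}[Elliptic waves]\label{lem:waves}
For $\tau>0$ and $0<s<h$ let
\[
A_\tau=Y'-Z'(h),\qquad p_s=Y(\cdot+\tfrac s2)-Y(\cdot-\tfrac s2)+Z(h-s)-Z(h).
\]
These functions are positive. The function $A_\tau$ solves \eqref{eq:T2}. The pair $(p_s,p_{h-s})$ solves \eqref{eq:V}, and its Miura image has $A=A_\tau(\cdot+s/2)$.
\end{lemma}

\begin{proof}
Both functions are even and elliptic of order two. The function $A_\tau$ has a double pole at $i\tau$ and zeros at $i\tau\pm h$. The function $p_s$ has poles at $i\tau\pm s/2$ and zeros at $i\tau\pm(h-s/2)$. If two listed zeros coincide, they lie at a half-period and the zero is double. Hence
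\[
A_\tau=C\,\frac{\Theta(x+h)\Theta(x-h)}{\Theta(x)^2},\qquad
p_s=C_s\,\frac{\Theta(x+h-\frac s2)\,\Theta(x-h+\frac s2)}{\Theta(x+\frac s2)\,\Theta(x-\frac s2)} .
\]
The constants are positive because $\av{A_\tau}=-Z'(h)>0$ and $\av{p_s}=Z(h-s)-Z(h)>0$. Logarithmic differentiation gives \eqref{eq:T2} and \eqref{eq:V}. The same formulas show that $p_s\,p_{h-s}(\cdot+R)$ is a constant multiple of $A_\tau(\cdot+s/2)$. Both are nonconstant solutions of \eqref{eq:T2}, so the constant is $1$.
\end{proof}

Note that $B(\tau)\rho_\tau$ equals $p_R$ in (S) and (C), and equals $A_\tau$ in (A).

\begin{lemma}[Identification]\label{lem:ident}
Let $(A,b)$ solve \eqref{eq:T}, and suppose that for some constant $c$
\begin{equation}\label{eq:second}
\big(A(b+b^+)\big)'=cA',\qquad \big(b^2+A+A^-\big)'=cb' .
\end{equation}
If $A$ has minimal period $2\pi$, then $A$ is a translate of some $A_\tau$. If $(A,b)$ is the Miura image of a solution $(p,q)$ and $p$ has minimal period $2\pi$, then $(p,q)$ is a translate of some $(p_s,p_{h-s})$.
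\end{lemma}

\begin{proof}
Subtracting $c/2$ from $b$, we may assume that $A(b+b^+)=k_1$ and $b^2+A+A^-=k_2$ are constant. Since $b^+-b=A'/A$, we have $b^2+(b^+)^2=(k_1^2+A'^2)/(2A^2)$. Add the second relation to its shift by $h$ and use \eqref{eq:T2}. This gives
\[
\frac{A''}A+\frac{k_1^2-A'^2}{2A^2}+4A=2k_2 .
\]
Multiplying by $2A'$ and integrating, we find
\[
A'^2=k_1^2+k_3A+4k_2A^2-4A^3 .
\]
The minimum and maximum of $A$ are simple roots of this cubic, so it has three distinct real roots. Hence $A=c_0-\wp(x-x_0+i\tau)$ for a rectangular lattice with imaginary period $2i\tau$ and real period equal to the minimal period of $A$, namely $2\pi$. After a translation, $A=A_\tau+c_1$. By \eqref{eq:T2} we get $(\log A)''=(\log A_\tau)''$. So $A/A_\tau$ is constant, and $c_1=0$.

For the second statement, Lemma \ref{lem:Ric} shows that every period of $A$ is a period of $p$. So $A$ is a translate of some $A_\tau$. As $s$ runs over $(0,h)$, the mean $\av{p_s}$ increases from $0$ to $\infty$. Choose $s$ with $\av{p_s}=\av p$ and apply Lemmas \ref{lem:waves} and \ref{lem:Ric}.
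\end{proof}

\section{Stability analysis by commuting flows}\label{sec:flows}

Let $U$ stand for $p$ in (S), for $(p,q)$ in (C), and for $(A,b)$ in (A). Write \eqref{eq:V} or \eqref{eq:T} as
\[
\cN(U):=U'-V(U)=0 .
\]
We identify $\Sigma$ with the zeros of $\cN$ that have the prescribed means, with $\av b=h\beta$ in (A). The null vectors of $Q_\rho$ then correspond to the elements of $\ker D\cN(U)$ whose components have mean zero.

\subsection{The commuting flows}

To $U$ and a point $x$ we associate two sequences indexed by $j\in\mathbb Z$. For \eqref{eq:T}, let $w_j=A(x+jh)$ and $v_j=b(x+jh)$. For \eqref{eq:V}, let $v_j=0$, and let $w_j=p(x+jR)$ for even $j$ and $w_j=q(x+jR)$ for odd $j$. On these sequences $V$ is the vector field of the Toda or the Volterra lattice:
\begin{align}
\dot w_j&=w_j(v_{j+1}-v_j),\qquad \dot v_j=w_j-w_{j-1},\label{eq:toda}\\
\dot w_j&=w_j(w_{j+1}-w_{j-1}).\label{eq:volt}
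\end{align}
If $\cN(U)=0$, the sequences solve these equations with $x$ as time.

Let $J$ be the symmetric tridiagonal operator on $\ell^2(\mathbb Z)$ with $J_{jj}=v_j$ and $J_{j,j+1}=\sqrt{w_j}$. For large real $z$ put $\sR=(z-J)^{-1}$ and
\[
G_j=\sR_{jj},\qquad g_j=\sqrt{w_j}\,\sR_{j,j+1}.
\]
The following identities belong to the classical theory of these lattices \cite{Te}. We prove them in Appendix \ref{app:res}.

\begin{lemma}\label{lem:res}
Along bounded solutions of \eqref{eq:toda},
\[
\dot g_j=w_j(G_{j+1}-G_j),\qquad \dot G_j=g_j-g_{j-1}.
\]
Along bounded solutions of \eqref{eq:volt}, we have $zG_j=1+g_j+g_{j-1}$ and
\[
\dot g_j=w_j(g_{j+1}-g_{j-1})=z\,w_j(G_{j+1}-G_j).
\]
\end{lemma}

Let $\Gamma_z(U)$ be the following function of $x$: it is $g_0(x)$ in (S), $(g_0(x),g_1(x-R))$ in (C), and $(g_0(x),G_0(x))$ in (A). By the Neumann series, $\Gamma_z$ is a power series in $1/z$ whose coefficients are polynomials in translates of $U$. There is $z_0$ such that, for $z\ge z_0$, it defines a smooth map near $\Sigma$ in both $C^0$ and $C^1$. Define the vector field
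\[
X_z(U):=D\Gamma_z(U)\,V(U).
\]
Its components are the right-hand sides in Lemma \ref{lem:res}.

That lemma shows that $(\delta w,\delta v)=(\dot g,\dot G)$ solves the linearised Toda equations
\[
(\delta w_j/w_j)^{\displaystyle\cdot}=\delta v_{j+1}-\delta v_j,\qquad (\delta v_j)^{\displaystyle\cdot}=\delta w_j-\delta w_{j-1}.
\]
Likewise $\delta w=\dot g$ solves the linearised Volterra equation $(\delta w_j/w_j)^{\displaystyle\cdot}=\delta w_{j+1}-\delta w_{j-1}$. Any bounded positive sequences can be taken as initial data. Hence $DX_z\,V=DV\,X_z$ at every $U$ near $\Sigma$, whether or not $U$ is stationary. The maps $\Gamma_z$ and $X_z$ also commute with translations. We obtain
\begin{align}
D\cN(U)\,X_z(U)&=DX_z(U)\,\cN(U),\label{eq:comm}\\
X_z(U)&=\Gamma_z(U)'-D\Gamma_z(U)\,\cN(U).\label{eq:mean}
\end{align}

\begin{proposition}\label{prop:flow}
For $z\ge z_0$, the field $X_z$ generates a global flow on $\Sigma$ which maps stable states to stable states.
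\end{proposition}

\begin{proof}
Let $\partial_sU_s=X_z(U_s)$ in $C^1$, with $U_0\in\Sigma$. By \eqref{eq:comm}, $\cN(U_s)$ solves the linear equation
\begin{equation}\label{eq:var}
\partial_s\xi=DX_z(U_s)\,\xi
\end{equation}
in $C^0$, with zero initial value. So $\cN(U_s)=0$. By \eqref{eq:mean}, the means of $U_s$ are constant. Thus $U_s\in\Sigma$, and the flow is global because $\Sigma$ is compact.

Now let $\phi_s$ solve \eqref{eq:var} in $C^1$, where $\phi_0$ is a null vector at $U_0$. Differentiating \eqref{eq:comm} at $U_s$ in the direction $\phi_s$ shows that $D\cN(U_s)\phi_s$ also solves \eqref{eq:var}. It therefore vanishes for all $s$. Differentiating \eqref{eq:mean} in the same direction then gives $\partial_s\av{\phi_s}=0$. So $\phi_s$ is a null vector at $U_s$. The same holds backwards in $s$, and hence the dimension of the null space is independent of $s$.

The second variation depends continuously on $s$ and is positive definite up to a compact perturbation. Since its nullity is constant, so is its number of negative eigenvalues.
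\end{proof}

\subsection{Even states}

\begin{proposition}\label{prop:even}
Let $\rho\in\Sigma$ be even, nonconstant and odd-stable. Then $X_z(U)$ is a multiple of $U'$ for every $z\ge z_0$. Moreover, $\rho$ is a translate of $\rho_\tau$ for some $\tau$ with $B(\tau)=\beta$.
\end{proposition}

\begin{proof}
\textbf{Step 1: The flows are translations.} By \eqref{eq:comm} and \eqref{eq:mean}, $X_z(U)=\Gamma_z(U)'$ is a null vector. Evenness gives $w_j(-x)=w_{-j}(x)$ and $v_j(-x)=v_{1-j}(x)$; in (A) we use $b(-x)=b(x+h)$. So $J(-x)$ is the reflection of $J(x)$ under $j\mapsto1-j$, and $g_0$ is even. In (C), the second component of $\Gamma_z$ is even by the same argument with $p$ and $q$ exchanged. Thus $X_z(U)$ corresponds to an odd null vector of $Q_\rho$, and Lemma \ref{lem:PF} yields
\begin{equation}\label{eq:prop}
\Gamma_z(U)'=c(z)\,U' .
\end{equation}
Here $c(z)$ is a power series in $1/z$. By the same lemma, $\rho_1$ has minimal period $2\pi$.

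\textbf{Step 2: Model (A).} We have
\[
g_0=\frac A{z^2}+\frac{A(b+b^+)}{z^3}+\cdots,\qquad G_0=\frac1z+\frac b{z^2}+\frac{b^2+A+A^-}{z^3}+\cdots .
\]
The coefficient of $z^{-3}$ in \eqref{eq:prop} is \eqref{eq:second}. By Lemma \ref{lem:ident}, $A$ is a translate of $A_\tau$. Taking means gives $\beta=B(\tau)$.

\textbf{Step 3: Models (S) and (C).} Let $(A,b)$ be the Miura image of $(p,q)$. Let $\hat J$ be its tridiagonal operator, and let $\hat G_j,\hat g_j$ be the corresponding quantities at the spectral parameter $z^2$. The restriction of $J^2$ to the even sites is $\hat J$. Since $\sR=(z+J)(z^2-J^2)^{-1}$, we get $G_{2j}=z\hat G_j$. By \eqref{eq:prop}, $g_j'=c(z)w_j'$ for all $j$. Lemma \ref{lem:res} now gives
\[
z^2\hat G_0'=g_0'+g_{-1}'=c(z)\,b',\qquad
z^2\hat g_0'=zA(G_2-G_0)=A\Big(\frac{g_0'}{w_0}+\frac{g_1'}{w_1}\Big)=c(z)\,A' .
\]
As in Step 2, \eqref{eq:second} follows. By Lemma \ref{lem:ident}, $(p,q)$ is a translate of $(p_s,p_{h-s})$. The two means are equal, so $Z(h-s)=Z(s)$. Hence $s=R$ and $\beta=B(\tau)$.
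\end{proof}

\subsection{Stable states are even}

\begin{proposition}\label{prop:sym}
Every nonconstant stable state is a translate of $\rho_\tau$ for some $\tau$ with $B(\tau)=\beta$.
\end{proposition}

\begin{proof}
Let $U$ be such a state. Let $\mathcal O$ be its orbit under the group generated by the translations and by the flows of all $X_z$ with $z\ge z_0$. By Proposition \ref{prop:flow}, the closure $\overline{\mathcal O}$ is a compact invariant set of stable states. Choose $U^*\in\overline{\mathcal O}$ for which the value of the first component at $x=0$ is maximal.

\textbf{Step 1: $U^*$ is even.} By maximality, the first component of $X_z(U^*)$ vanishes at $x=0$. By Lemma \ref{lem:res}, this means that $G_0=G_1$ at $x=0$ for all $z\ge z_0$.

Let $J_+$ and $J_-$ be the restrictions of $J$ to $\{j\ge1\}$ and $\{j\le0\}$. Put $m_+=((z-J_+)^{-1})_{11}$ and $m_-=((z-J_-)^{-1})_{00}$. The Schur complement formula gives
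\[
G_0=\frac{m_-}{1-w_0m_+m_-},\qquad G_1=\frac{m_+}{1-w_0m_+m_-}.
\]
So $m_+=m_-$ for all large $z$. These functions determine the half-line operators through their continued fraction expansions. Hence
\[
w_j=w_{-j},\qquad v_j=v_{1-j}\qquad\text{at }x=0 .
\]
Both lattices are invariant under $(w_j(t),v_j(t))\mapsto(w_{-j}(-t),v_{1-j}(-t))$. By uniqueness for ordinary differential equations in $\ell^\infty$, we get $w_j(x)=w_{-j}(-x)$ for all $x$. Taking $j=0$ and $j=1$ shows that the density $\rho^*$ of $U^*$ is even.

\textbf{Step 2: Return to $U$.} The state $\rho^*$ is not constant. Otherwise, maximality and translation invariance would give $\rho_1\le1$ for the original state. Then $\rho_1\equiv1$, and $\rho$ would be homogeneous by \eqref{eq:EL}.

Choose $\tilde U\in\mathcal O$ close to $U^*$. By Lemma \ref{lem:near}, it is a translate of an even state, which is nonconstant and stable. By Proposition \ref{prop:even}, every $X_z$ is tangent to the circle of translates of $\tilde U$. This circle is therefore invariant under the whole group, and so it contains $U$. The same proposition identifies $U$ as a translate of $\rho_\tau$.
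\end{proof}

\begin{remark}
Equality of the two masses in (C) was used only to conclude that $s=R$. For arbitrary masses, the proof shows that every nonconstant stable state satisfies $\beta\rho=(p_s,p_{h-s})$ up to translation, for some $\tau$ and $s$.
\end{remark}

\section{Global bifurcation analysis}\label{sec:branch}

Let
\[
H(x,\tau):=-\partial_\tau Z(x)=\sum_{k\ge1}\frac{k\sin kx}{\sinh^2k\tau}.
\]
The next lemma is proved in Appendix \ref{app:tp}.

\begin{lemma}\label{lem:tp}
For $0<x<\pi$ we have $Y>0$, $H>0$ and $\partial_\tau(\tau Y)\le0$. For $0<x<x'<\pi$, the ratio $H(x',\tau)/H(x,\tau)$ is nondecreasing in $\tau$.
\end{lemma}

\subsection{The shape of the branch}

\begin{proof}[Proof of Theorem \ref{thm:branch}]
By Lemma \ref{lem:waves}, $\rho_\tau$ is stationary. Up to a constant, $Y'$ equals $-\wp(\cdot+i\tau)$, which has no critical point in $(0,\pi)$. Its first Fourier coefficient is positive, so $Y''<0$ on $(0,\pi)$. Now $B\rho_\tau'$ equals $Y''$ in (A) and $K_{R/2}Y''$ in the other models. By \eqref{eq:oddkernel}, $\rho_\tau'<0$ on $(0,\pi)$.

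(i) The limits as $\tau\to\infty$ follow from the series for $Y$ and $Z$. By \eqref{eq:sinh}, $-Z'\ge1/(2\tau)$. Since $B$ is either $-Z'(2R)$ or $-\int_R^{2R}Z'$, we get $B\to\infty$ as $\tau\to0$.

(ii) In (S) and (C), $B'=H(2R,\tau)-H(R,\tau)$. If $R\ge\pi/2$, then $H(2R,\tau)\le0$ and $B'<0$. In the remaining cases $B'$ has the sign of
\[
\chi(\tau)=\frac{H(2R,\tau)}{H(R,\tau)}-1\quad\text{in (S) and (C)},\qquad
\chi(\tau)=\frac{\partial_xH(2R,\tau)}{H(2R,\tau)}\quad\text{in (A)}.
\]
The function $\chi$ is analytic. It is nondecreasing by Lemma \ref{lem:tp}, and it is negative somewhere by (i). So it has at most one zero, and it has one exactly when its limit at infinity is positive. This limit is $2\cos R-1$ or $\cot2R$, respectively, and it is positive exactly when $R<R_*$.

(iii) Since $y/\sinh^2y$ is decreasing, \eqref{eq:sinh} shows that $\partial_\tau(-\tau Z')>0$. Hence $(\tau B)'>0$. Together with Lemma \ref{lem:tp}, this gives
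\[
\partial_\tau(Y/B)=\partial_\tau\Big(\frac{\tau Y}{\tau B}\Big)<0\qquad\text{on }(0,\pi).
\]
The odd function $M(x)=\int_0^x(\rho_\tau-1)$ equals $Y/B$ in (A) and $K_{R/2}(Y/B)$ otherwise. So $\partial_\tau M<0$ on $(0,\pi)$. By \eqref{eq:EL},
\begin{equation}\label{eq:Se}
B\,e'=\av{\partial_\tau\rho_\tau\cdot\log\rho_\tau}=-\av{\partial_\tau M\cdot(\log\rho_\tau)'}<0 .
\end{equation}
This completes the proof.
\end{proof}

\subsection{Stability and phase transition}

By Theorem \ref{thm:branch}, $e$ is a bijection from $(0,\infty)$ onto an interval $(0,e_0)$. Define $\mathcal B(e(\tau))=B(\tau)$. Extend $\mathcal B$ by $\beta_*$ on $(-\infty,0]$ and by $+\infty$ on $[e_0,\infty)$, and put $\cG(y)=\int_0^y\mathcal B$. The first equality in \eqref{eq:Se} says that $\frac{d}{d\tau}\cS(\rho_\tau)=Be'$. Hence $\cS(\rho_\tau)=\cG(e(\tau))$.

\begin{proposition}\label{prop:ineq}
Every $\rho\ge0$ with unit means satisfies $\cS(\rho)\ge\cG(\cE(\rho))$.
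\end{proposition}

\begin{proof}
For $N>\beta_*$ let $\cG_N(y)=\int_0^y\min(\mathcal B,N)$. This function is $C^1$, with positive derivative. The energy $\cE$ is bounded and weakly continuous on densities in $L^1$, and $\cS$ has weakly compact sublevel sets. So $\cS-\cG_N(\cE)$ has a minimiser $\rho$.

We use the rearrangement inequality on the circle \cite{BT}: if $W$ is a bounded nonincreasing function of the distance to $0$, then $\av{f_1\,W*f_2}$ does not decrease when $f_1,f_2\ge0$ are replaced by their symmetric decreasing rearrangements. The kernels of $K$, and of $K^2$ for $R<\pi/2$, are of this type, and rearrangement preserves $\cS$. So we may assume that each $\rho_i$ is even and nonincreasing on $(0,\pi)$.

Put $\tilde\beta=\cG_N'(\cE(\rho))>0$, and let $\nu_i$ be the multiple of $\exp(\tilde\beta(\K\rho)_i)$ with unit mean. By convexity of $\cS$, the one-sided derivative of the functional at $\rho$ in the direction $\nu-\rho$ is at most $-\sum_i\av{\rho_i\log(\rho_i/\nu_i)}$. Minimality forces $\rho=\nu$. So $\rho$ is stationary for the parameter $\tilde\beta$.

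By Lemma \ref{lem:PF} and Proposition \ref{prop:even}, $\rho$ is constant or a translate of some $\rho_\tau$. The minimum value is therefore $0$ or $\cG(e(\tau))-\cG_N(e(\tau))\ge0$. Hence $\cS\ge\cG_N(\cE)$ for all densities, and we let $N\to\infty$.
\end{proof}

\begin{proof}[Proof of Theorems \ref{thm:class} and \ref{thm:phase}]
\textbf{Step 1: The upper branch.} Proposition \ref{prop:ineq} contains Theorem \ref{thm:phase}(i). It also gives
\begin{equation}\label{eq:Psi}
\cF(\rho)\ge\Psi(\cE(\rho)),\qquad \Psi(y):=\cG(y)-\beta y,
\end{equation}
with equality at every $\rho_\tau$. Let $\beta>\beta_f$ and $e^\beta=\cE(\rho^\beta)$. By Theorem \ref{thm:branch}, $\Psi'=\mathcal B-\beta$ changes sign from negative to positive at $e^\beta$. So $\Psi$ has a strict local minimum there. As $\cE$ is continuous in $L^1$, Theorem \ref{thm:phase}(ii) follows. Thus $\rho_\tau$ is stable for $\tau<\tau_f$, and by continuity also for $\tau=\tau_f<\infty$.

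\textbf{Step 2: The other states.} Differentiate \eqref{eq:EL} along the branch and pair the result with $\partial_\tau\rho_\tau\in L^2_0$. This gives
\[
Q_{\rho_\tau}(\partial_\tau\rho_\tau)=B'(\tau)\,e'(\tau),
\]
which is negative for $\tau>\tau_f$. Next, $K$ multiplies $e^{ikx}$ by $2\sin(kR)/k$, and $|\sin kR|\le k\sin R$ for $k\ge1$. So the homogeneous state is stable exactly when $\beta\le\beta_*$. Together with Proposition \ref{prop:sym}, this proves Theorem \ref{thm:class}.

\textbf{Step 3: Global minimisers.} As in the proof of Proposition \ref{prop:ineq}, minimisers of $\cF$ exist and are stationary. They are stable, so they appear in the list of Theorem \ref{thm:class}. If $R\ge R_*$, this proves Theorem \ref{thm:phase}(iii), since $\rho^\beta\to1$ as $\beta\downarrow\beta_*$.

If $R<R_*$, we compare $\cF(1)=0$ with
\[
\cF(\rho^\beta)=\int_0^{e^\beta}(\mathcal B-\beta).
\]
This quantity is positive at $\beta=\beta_f$ and negative at $\beta=\beta_*$. Its derivative in $\beta$ is $-e^\beta<0$. The claim follows.
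\end{proof}

\begin{proof}[Proof of Corollary \ref{cor:self}]
Let $\cF_{\rm S}$ and $\cF_{\rm C}$ be the free energies of (S) and (C). Then
\[
\cF(\rho)=\vartheta\big(\cF_{\rm S}(\rho_1)+\cF_{\rm S}(\rho_2)\big)+(1-\vartheta)\,\cF_{\rm C}(\rho).
\]
We have $\cF_{\rm C}(\varrho,\varrho)=2\cF_{\rm S}(\varrho)$. By Theorem \ref{thm:phase}, every global minimiser of $\cF_{\rm C}$ has equal components, and so it also minimises the first term. Likewise $\rho^\beta$ is a local minimiser of both terms.
\end{proof}

\section{Long-time behaviour}\label{sec:dyn}

Given the classification, Theorem \ref{thm:dyn} follows by standard methods \cite{He,Si}. We give the details because the kernel is not smooth.

\begin{proof}[Proof of Theorem \ref{thm:dyn}]
\textbf{Step 1: Compactness.} The operator $\partial_x\K$ is bounded on every $L^p$ and on $H^1$. So the nonlinearity in \eqref{eq:pde} is a bounded quadratic map from $H^1$ to $L^2$, and \eqref{eq:pde} defines a smooth local semiflow $\Phi_t$ on $H^1$ \cite[Chapter 3]{He}. It conserves the means. Nonnegative data with unit means become positive for $t>0$, by the strong maximum principle.

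The free energy decreases and $\cE$ is bounded, so $\cS$ stays bounded. For $N>1$, it follows that $f=(\rho_i-N)_+$ satisfies $\norm f_1\le C/\log N$. Since $f$ vanishes somewhere, $\norm f_4^4\le C\norm f_1^2\norm{f'}_2^2$. Therefore
\[
\frac d{dt}\norm\rho_2^2+\norm{\rho_x}_2^2\le C\norm\rho_4^4\le \frac{C}{(\log N)^2}\norm{\rho_x}_2^2+C_N .
\]
For large $N$, this and the Poincar\'e inequality bound $\norm\rho_2$ and $\int_t^{t+1}\norm{\rho_x}_2^2$ uniformly in $t$. We also have $\frac d{dt}\norm{\rho_x}_2^2\le C\norm\rho_{H^1}^4$, so the uniform Gr\"onwall lemma bounds $\norm\rho_{H^1}$.

The solution is thus global, and its orbit is precompact in $H^1$ by parabolic smoothing. The $\omega$-limit set is invariant, so its elements are positive. By LaSalle's principle it lies in $\Sigma$.

\textbf{Step 2: Convergence.} Let $\Pi$ subtract the mean of each component. The $L^2$ gradient of $\cF$ is $\mathcal M(\rho)=\Pi(\log\rho-\beta\K\rho)$, an analytic map from $\mathcal P$ to $H^1\cap L^2_0$. Its derivative is an isomorphism of $H^1\cap L^2_0$ plus a compact operator. An analytic functional whose gradient is analytic, with Fredholm derivative of index zero, satisfies the \L ojasiewicz--Simon inequality \cite[Theorem 2]{FM}. That is, each $\rho^*\in\Sigma$ has an $H^1$ neighbourhood on which
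\begin{equation}\label{eq:LS}
|\cF(\rho)-\cF(\rho^*)|^\theta\le C\norm{\mathcal M(\rho)}_{H^1}
\end{equation}
for some $\theta\in[\frac12,1)$. On a smaller neighbourhood,
\[
-\frac d{dt}\cF=\sum_i\av{\rho_i(\partial_x\mathcal M_i)^2}\ge c\norm{\mathcal M}_{H^1}^2,\qquad \norm{\partial_t\rho}_{H^{-1}}\le C\norm{\mathcal M}_{H^1}.
\]
Take $\rho^*$ in the $\omega$-limit set. If $\cF$ reaches the value $\cF(\rho^*)$ in finite time, the solution is stationary from then on. Otherwise, while the solution is in this neighbourhood,
\[
\norm{\partial_t\rho}_{H^{-1}}\le-C\frac d{dt}\big(\cF-\cF(\rho^*)\big)^{1-\theta}.
\]
The $H^{-1}$ and $H^1$ topologies agree on the compact closure of the orbit. So once the solution is close enough to $\rho^*$, it stays in the neighbourhood and has finite length in $H^{-1}$. It therefore converges to $\rho^*$.

\textbf{Step 3: Unstable limits are exceptional.} Let $\rho^*$ be unstable. The operator $D\Phi_1(\rho^*)$ is compact, has real spectrum, and has an eigenvalue larger than $1$. Write $\phi=\phi^u+\phi^c$, where $\phi^u$ is the spectral projection onto the eigenvalues larger than $1$. In suitable equivalent norms, $D\Phi_1(\rho^*)$ expands $\phi^u$ by at least $\Lambda$ and $\phi^c$ by at most $\Lambda'$, where $1<\Lambda'<\Lambda$.

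On a small closed ball $\mathcal D$ around $\rho^*$, the map $\Phi_1-D\Phi_1(\rho^*)$ has a small Lipschitz constant. So a difference of two orbits in $\mathcal D$ with $\norm{\phi^u}>\norm{\phi^c}$ keeps this property and grows geometrically. Hence two orbits of $\Phi_1$ that remain in $\mathcal D$ forever have their difference in the closed cone $\mathcal C=\{\norm{\phi^u}\le\norm{\phi^c}\}$.

For an integer $N\ge1$, consider the closed set
\[
\mathcal W=\{\rho^0\in\mathcal P:\Phi_k\rho^0\in\mathcal D\text{ for all integers }k\ge N\}.
\]
If $\rho^0$ were an interior point of $\mathcal W$, the range of $D\Phi_N(\rho^0)$ would lie in $\mathcal C$. We show that this range is dense, which is a contradiction.

A functional that annihilates the range gives a solution of the adjoint equation
\[
-\partial_t\psi=\psi_{xx}+F,\qquad F_i=\beta\,\partial_x(\K\rho)_i\,\partial_x\psi_i-\beta\,\partial_x\big(\K(\rho\psi_x)\big)_i,
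\]
on $[0,N)$, modulo constants, with $\psi(0)=0$. Here $\rho\psi_x$ is the componentwise product. Since $\norm F_2\le C\norm{\psi_x}_2$, backward uniqueness holds \cite{BaT}. Indeed, where $\psi\neq0$, the quotient $\mu=\norm{\psi_x}_2^2/\norm\psi_2^2$ satisfies $-\mu'\le C\mu$, and $\frac{d}{dt}\log\norm\psi_2\le\mu+C\sqrt\mu$. So $\psi$ cannot reach zero as $t$ decreases. Thus $\psi\equiv0$, the functional vanishes, and the range is dense.

So $\mathcal W$ is nowhere dense. The interiors of countably many balls $\mathcal D$ cover all unstable states. By Step 2, the data with an unstable limit lie in a countable union of such sets $\mathcal W$, and so they form a meagre set.

\textbf{Step 4: Open basins.} For $\beta<\beta_*$, the homogeneous state has an open basin by linearised stability. Now let $\beta>\beta_f$. By \eqref{eq:LS} and compactness, $\cF$ takes finitely many values on $\Sigma$.

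Choose $0<e_1<e^\beta<e_2$ such that $e^\beta$ is the only minimum point of $\Psi$ on $[e_1,e_2]$. Choose $\delta>0$ such that $\Psi(e_1)$ and $\Psi(e_2)$ exceed $\Psi(e^\beta)+\delta$, and such that $\cF(\Sigma)$ does not meet $(\Psi(e^\beta),\Psi(e^\beta)+\delta]$. By \eqref{eq:Psi}, the open set
\[
\mathcal U=\{\rho\in\mathcal P:\ e_1<\cE(\rho)<e_2,\ \cF(\rho)<\Psi(e^\beta)+\delta\}
\]
is forward invariant, and it contains all translates of $\rho^\beta$. The limit of a solution in $\mathcal U$ lies in $\mathcal U$ and has free energy $\Psi(e^\beta)=\min_{\mathcal U}\cF$. It is therefore stable and nonconstant, and hence a translate of $\rho^\beta$. So the basin of these translates is the open set $\bigcup_{t\ge0}\Phi_t^{-1}\mathcal U$.

The remaining assertions follow from Step 3, Baire's theorem and Theorem \ref{thm:class}.
\end{proof}

\appendix

\section{Proof of Lemma \ref{lem:res}}\label{app:res}

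Write $a_j=\sqrt{w_j}$. Both lattices have the Lax form $\dot J=[P,J]$ with $P$ antisymmetric. The nonzero entries of $P$ above the diagonal are $P_{j,j+1}=a_j/2$ for \eqref{eq:toda} and $P_{j,j+2}=a_ja_{j+1}/2$ for \eqref{eq:volt}. Hence
\[
\dot\sR_{jk}=(P\sR)_{jk}+(P\sR)_{kj}.
\]
It suffices to treat $j=0$. From $(z-J)\sR=I$ we have
\begin{equation}\label{eq:rows}
a_{-1}\sR_{-1,1}=(z-v_0)\sR_{01}-a_0G_1,\qquad a_1\sR_{20}=(z-v_1)\sR_{01}-a_0G_0 .
\end{equation}

\textbf{Toda lattice.} First, $\dot G_0=2(P\sR)_{00}=g_0-g_{-1}$. Next, by \eqref{eq:rows},
\[
2\dot\sR_{01}=a_0G_1-a_{-1}\sR_{-1,1}+a_1\sR_{20}-a_0G_0=2a_0(G_1-G_0)-(v_1-v_0)\sR_{01}.
\]
Since $2\dot a_0=a_0(v_1-v_0)$, we obtain $\dot g_0=w_0(G_1-G_0)$.

\textbf{Volterra lattice.} The diagonal of $(z-J)\sR=I$ reads $zG_j=1+g_j+g_{j-1}$. So $z(G_1-G_0)=g_1-g_{-1}$. Rows $-1$ and $2$, combined with \eqref{eq:rows}, give
\[
a_{-1}a_{-2}\sR_{-2,1}=(z^2-w_{-1})\sR_{01}-za_0G_1,\qquad a_1a_2\sR_{30}=(z^2-w_1)\sR_{01}-za_0G_0 .
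\]
Therefore
\begin{align*}
2\dot\sR_{01}&=a_0a_1\sR_{21}-a_{-1}a_{-2}\sR_{-2,1}+a_1a_2\sR_{30}-a_0a_{-1}\sR_{-1,0}\\
&=2a_0(g_1-g_{-1})-(w_1-w_{-1})\sR_{01}.
\end{align*}
Since $2\dot a_0=a_0(w_1-w_{-1})$, we obtain $\dot g_0=w_0(g_1-g_{-1})$. \qed

\section{Proof of Lemma \ref{lem:tp}}\label{app:tp}

For $a>0$ let $T_a=(1-a\partial_x^2)^{-1}$ on $(0,\pi)$, with Dirichlet conditions. These operators commute, and $T_a$ multiplies $\sin kx$ by $(1+ak^2)^{-1}$. Let $f_0=(\pi-x)/2=\sum_k\sin(kx)/k$ and $a_j=\tau^2/(j\pi)^2$. The product formula $y/\sinh y=\prod_j(1+y^2/(j\pi)^2)^{-1}$ gives
\begin{equation}\label{eq:prod}
\tau Y=\prod_{j\ge1}T_{a_j}\,f_0,\qquad \tau^2H=\prod_{j\ge1}T_{a_j}^2\,f_0 .
\end{equation}
The partial products converge uniformly, by dominated convergence in the sine series.

The kernel of $T_a$ is a positive multiple of
\[
\sinh\big(\min(x,y)/\sqrt a\big)\,\sinh\big((\pi-\max(x,y))/\sqrt a\big).
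\]
It is positive, so $Y>0$ and $H>0$ on $(0,\pi)$. For positive functions, write $f_1\preceq f_2$ if $f_2/f_1$ is nondecreasing. The kernel is totally positive of order two, and so $f_1\preceq f_2$ implies $T_af_1\preceq T_af_2$ by the composition formula \cite[Chapters 1 and 3]{Ka}.

From the explicit formula
\[
\frac{T_af_0}{f_0}=1-\frac{\pi}{\sinh(\pi/\sqrt a)}\cdot\frac{\sinh((\pi-x)/\sqrt a)}{\pi-x}
\]
we see that $T_af_0\le f_0$ and $f_0\preceq T_af_0$. For $a<a'$, the resolvent identity reads
\[
T_{a'}f_0-T_af_0=\frac{a'-a}{a'}\,\big(T_aT_{a'}f_0-T_af_0\big).
\]
Since $T_aT_{a'}f_0\le T_af_0$ and $T_af_0\preceq T_aT_{a'}f_0$, it follows that
\[
T_{a'}f_0\le T_af_0,\qquad T_af_0\preceq T_{a'}f_0 .
\]

Now let $\tau<\tau'$. In a partial product of \eqref{eq:prod}, replace $\tau$ by $\tau'$ in one factor at a time. By commutativity, the factor being changed may be applied first, and the other factors preserve both $\le$ and $\preceq$. Passing to the limit, we find that $\tau Y$ is nonincreasing in $\tau$ and that $H(\cdot,\tau)\preceq H(\cdot,\tau')$. These are the remaining assertions. \qed

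\end{document}
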